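\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}.}

\begin{document}

\begin{center}
{\Large\bf Convergence in law to second-chaos limits\\ in a Wiener chaos of any order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: Nourdin and Poly proved that finitely many cumulants govern the convergence of double Wiener-It\^o integrals to $\mu N_0+\sum_{j=1}^d\lambda_j(N_j^2-1)$. For integrals of order $q\geq3$, such a criterion was known only for Gaussian and Gamma limits. We prove it for every $q$, with a Wasserstein bound, when no two of the $\lambda_j$ are opposite, and also when they all have the same modulus, as for the normal product law. For $q=3$ we prove it with no condition on the $\lambda_j$. The criterion fails for limits of infinite rank and for sums of chaoses.

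\medskip\noindent{\bf Keywords}: Convergence in law; Wiener chaos; cumulants; normal product law.

\medskip\noindent{\bf Mathematics Subject Classification}: 60F05, 60G15, 60H05.}

\section{Introduction}

Let $\xi_k,\xi'_k$ be independent standard Gaussian variables, let $H_w$ denote the Hermite polynomials, and fix integers $0<w<q$. The statistic
\[
F_n=\frac1{n\sqrt{w!(q-w)!}}\sum_{k,l=1}^nH_w(\xi_k)H_{q-w}(\xi'_l)
\]
lies in the $q$th Wiener chaos $\Hc_q$. It converges in law to a product of two independent standard Gaussians. Thus a law from the second chaos can be reached from a chaos of any higher order, and the limit keeps no trace of $w$. In this paper we consider limits of the form
\begin{equation}\label{target}
F_\infty=\mu N_0+\sum_{j=1}^d\lambda_j(N_j^2-1),\qquad \mu\geq0,\quad\lambda_j\neq0,\quad\sum_j\lambda_j^2<\infty,
\end{equation}
where the $N_j$ are independent $\mathcal N(0,1)$ variables. We call $d\leq\infty$ the {\it rank}, and we ask:
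\begin{equation}\label{question}
\mbox{``{\it Do finitely many cumulants decide whether a sequence in $\Hc_q$ tends to $F_\infty$?}''}
\end{equation}

For $q=2$ and $d<\infty$ the answer is yes, by the main theorem of Nourdin and Poly \cite[Theorem 3.4]{NPo}; see \cite{AAPS,AG} for refinements. For general $q$ it is yes when $F_\infty$ is Gaussian (Nualart and Peccati \cite{NuP}) or Gamma (Nourdin and Peccati \cite{NP09}). For other limits, Azmoodeh, Peccati and Poly \cite{APP}, Eichelsbacher and Th\"ale \cite{ET} and Krein \cite{Kr} gave criteria which involve iterated Malliavin operators in addition to cumulants. The problem of using cumulants alone is raised in \cite{APP}, and Poly \cite{Po} records it as open beyond the Gaussian and Gamma cases. More recently, the possible limits of sequences in $\Hc_q$ were described by Herry, Malicet and Poly \cite{HMP}, Assaad \cite{As} and Jones \cite{Jo}. (The cumulant test in \cite{As} decides whether a given quadratic law is attainable, which is a different question from (\ref{question}).)

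\medskip

Our main result, Theorem \ref{main}, answers (\ref{question}) positively for {\it every} $q$ and two classes of limits of finite rank: those with no two opposite coefficients, which is the generic case, and those whose coefficients all have the same modulus. It also bounds the Wasserstein distance by the square root of the cumulant error. Theorem \ref{third} settles (\ref{question}) completely for $q=3$: an attainable limit is determined by finitely many cumulants if and only if its rank is finite.

The argument of \cite{NPo} rests on diagonalization, which is not available for $q\geq3$. Instead, we approximate $F_n$ by a quadratic form in nearly Gaussian multiple integrals, and expand its cumulant generating series to second order in the error. The result is a rational function of bounded degree, so finitely many cumulants determine it. Its leading polar coefficients turn out to be positive, and this forces the error to vanish.

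Two points remain open. For $q\geq4$ we do not treat limits that have both a pair of opposite coefficients and two different moduli. Also, the number of cumulants comes from a compactness argument and is not explicit.

\medskip

Section 2 fixes the notation and constructs the quadratic approximation. Section 3 deals with arbitrary $q$, and Section 4 with $q=3$.

\section{Preliminaries}

We write $d_W$ for the $1$-Wasserstein distance, and
\[
\Delta_K(F)=\max_{2\leq r\leq K}|\kappa_r(F)-\kappa_r(F_\infty)|.
\]
We say that $F_\infty$ is {\it finitely determined in $\Hc_q$} if, for some $K$, every sequence in $\Hc_q$ with $\Delta_K(F_n)\to0$ converges in law to $F_\infty$. Conversely, by hypercontractivity, convergence in law in $\Hc_q$ always implies convergence of all cumulants. The law of $F_\infty$ has an exponential moment, so it is determined by its moments. Its Laplace transform determines $\mu$ and the $\lambda_j$.

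\subsection{Contractions and diagrams}

We refer to \cite{NPbook,PTa} for the facts in this subsection. Let $J_k$ be the projection on $\Hc_k$, and $\Hc_{\leq k}=\Hc_0\oplus\dots\oplus\Hc_k$. Norms, scalar products and error terms for random variables are taken in $L^2$. The {\it kernel} of $Z\in\Hc_w$ is the symmetric tensor $g$ with $Z=I_w(g)/w!$. For $G\in\Hc_k$ set
\[
Z\diamond G=J_{k+w}(ZG),\qquad Z^*G=J_{k-w}(ZG)\quad(=0\mbox{ if }k<w).
\]
Then $Z^*$ is the adjoint of the Wick product by $Z$. It contracts all the indices of $g$.

A joint moment of multiple integrals is a sum over loopless multigraphs, called diagrams, whose vertices carry the kernels. A diagram with $n_{ab}$ edges between $a$ and $b$ contributes the corresponding contraction, divided by $\prod n_{ab}!$. Joint cumulants are the sums over connected diagrams, and a Wick product forbids edges between its factors. For any partition of the vertices, the value of a diagram is bounded by the product of the norms of the tensors obtained by contracting inside each block.

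If $g,h$ are kernels of orders $w,k$, then
\begin{equation}\label{contr}
\|g\otimes_rh\|^2=\langle g\otimes_{w-r}g,\,h\otimes_{k-r}h\rangle\leq\|g\otimes_{w-r}g\|\,\|h\|^2,
\end{equation}
and the final bound holds for non-symmetric $h$ too. By \cite[Lemma 5.2.4]{NPbook}, with constants depending only on $w$,
\begin{equation}\label{k4}
\kappa_4(Z)=3\sum_{k=1}^{2w-1}\Big(1-\frac k{2w}\Big)\|J_k(Z^2)\|^2\asymp\sum_{r=1}^{w-1}\|g\otimes_rg\|^2.
\end{equation}

\subsection{Limits along an ultrafilter}

Fix a free ultrafilter $\omega$ on $\mathbb N$. In the proofs, limits in $n$ and the symbols $O,o$ are taken along $\omega$, and the index $n$ is usually omitted. Let $\Hc_k^\omega$ be the Hilbert space of bounded sequences in $\Hc_k$, modulo those tending to $0$. By hypercontractivity, products and Wick products pass continuously to these spaces. An element of $\Hc_k^\omega$, $k\geq1$, is {\it primitive} if it is orthogonal to $\Hc_a^\omega\diamond\Hc_{k-a}^\omega$ for $0<a<k$. The next statement is due to Jones \cite{Jo} and, in sequential form, to Assaad \cite{As}; it refines \cite{HMP}. We recall the argument.

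\begin{proposition}\label{ultra}
Choose an orthonormal basis of the primitive elements of each order, and denote the resulting family by $\zeta_i\in\Hc_{w_i}^\omega$. In the limit the $\zeta_i$ are independent standard Gaussians, and the Hermite monomials $H_\alpha(\zeta)$ of weight $w\cdot\alpha=k$ form an orthogonal basis of $\Hc_k^\omega$.
\end{proposition}
{\it Proof}. The kernel of a primitive element, viewed as an operator from $a$ indices to $k-a$ indices, has norm tending to $0$. So its proper contractions tend to $0$, and the first claim is the theorem of Peccati and Tudor \cite[Theorem 6.2.3]{NPbook}. For the second we use induction on $k$. A monomial $H_\alpha(\zeta)$ of weight $k$ is orthogonal to those of lower weight, so it lies in $\Hc_k^\omega$ and equals the corresponding Wick monomial. Wick monomials span a dense subspace, by the definition of primitivity.\qed

\subsection{Models and frames}

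Let $d<\infty$. A {\it model} consists of weights $w_1,\dots,w_d\in\{1,\dots,q-1\}$ and a block diagonal matrix $A$ with eigenvalues $2\lambda_j$. Each block is either a $1\times1$ block on a {\it middle} coordinate, of weight $q/2$, or a block $\left(\begin{smallmatrix}0&\sigma\\ \sigma&0\end{smallmatrix}\right)$, $\sigma>0$, on a {\it light} coordinate of weight $w<q/2$ and its {\it heavy} partner of weight $q-w$. If $\mu>0$ we add an index $0$ with $w_0=q$. Put
\[
P_0(z)=\mu z_0+\frac12\sum_{i,j\geq1}A_{ij}(z_iz_j-\delta_{ij}).
\]
Then $P_0(N)$ has the law of $F_\infty$ when $N$ is a standard Gaussian vector. A {\it frame} is a family $Z_i\in\Hc_{w_i}$ of polynomials in finitely many Gaussian variables. We denote their kernels by $g_i$ and set
\[
U_{ij}=Z_iZ_j-Z_i\diamond Z_j-\delta_{ij},\qquad e(F,Z)=\|F-P_0(Z)\|+\sum_{i,j}\|U_{ij}\|.
\]

\begin{lemma}\label{frame}
(i) If $F_n\in\Hc_q$ converges in law to $F_\infty$, there are a model and frames $Z^n$ with $e(F_n,Z^n)\to0$.

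(ii) If $e(F,Z)\leq1$, then $d_W(F,F_\infty)\leq C\,e(F,Z)$.
\end{lemma}
{\it Proof}. (i) We argue as in \cite{As}. Expand $(F_n)$ in the basis of Proposition \ref{ultra}. This gives a Gaussian polynomial with the law of $F_\infty$. A Gaussian polynomial with an exponential moment has degree at most two \cite[Theorem 6.12]{Ja}. Its linear part involves only weight $q$, and its quadratic part pairs weight $w$ with weight $q-w$, so the two parts are independent. Hence the linear part has variance $\mu^2$, and the quadratic part has non-zero eigenvalues $\lambda_j$. Diagonalize it in weight $q/2$, and take a singular value decomposition for each pair of weights $w<q-w$. This gives the model. In the new basis of primitive elements, Proposition \ref{ultra} shows that $U_{ij}\to0$.

(ii) Integration by parts gives $E[Z_i\phi(Z)]=\sum_jE[\tau_{ij}\partial_j\phi(Z)]$, with $\tau_{ij}=\delta_{ij}+\sum_k\frac{w_i+w_j-k}{2w_i}J_kU_{ij}$. By \cite[Proposition 3.1]{LNP}, such an identity provides a coupling with $E|Z-N|^2\leq\sum\|\tau_{ij}-\delta_{ij}\|^2$. Since $P_0$ is quadratic, Cauchy-Schwarz concludes.\qed

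\section{Our results in a chaos of arbitrary order}

\begin{theorem}\label{main}
Let $q\geq2$, and let $F_\infty$ be given by (\ref{target}) with $d<\infty$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\lambda_i+\lambda_j\neq0$ for all $i,j$;
\item[(b)] $|\lambda_1|=\dots=|\lambda_d|$.
\end{enumerate}
Then there are $K,C<\infty$, depending only on $q$ and $F_\infty$, such that
\[
d_W(F,F_\infty)\leq C\sqrt{\Delta_K(F)}\qquad\mbox{for all }F\in\Hc_q.
\]
In particular, a sequence in $\Hc_q$ converges in law to $F_\infty$ if and only if its first $K$ cumulants converge to those of $F_\infty$.
\end{theorem}

Case (a) contains every positive combination of centered chi-square variables. Case (b) contains the normal product $N_1N_2$, the variance-gamma laws $\sum_{j\leq m}N_{2j-1}N_{2j}$, and every difference of two independent centered chi-square variables. In both cases an independent Gaussian term may be added.

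The next proposition shows that both the finite rank and the single chaos are needed. Its second part should be compared with the fourth moment theorem of \cite{BKS} for sums of two integrals of different parities.

\begin{proposition}\label{sharp}
(i) If $d=\infty$ and $F_\infty$ is a limit in law of elements of $\Hc_q$, then it is not finitely determined in $\Hc_q$.

(ii) For every $K$, some non-Gaussian element of $\Hc_1\oplus\Hc_2\oplus\Hc_3$ has the same first $K$ cumulants as $\mathcal N(0,1)$.
\end{proposition}
{\it Proof}. (i) Every chaos contains nearly Gaussian elements. Using their Wick squares, one sees that all laws (\ref{target}) are limits from $\Hc_q$ when $q$ is even. When $q$ is odd, limits are symmetric, so the $\lambda_j$ come in opposite pairs. All such laws are reached by products as in the introduction.

Choose $K$ distinct coefficients of the same sign. Their power sums $p_1,\dots,p_K$ are local coordinates, the Jacobian being a Vandermonde determinant. Move them slightly so that only $p_1$ changes, and move their opposite partners accordingly if $q$ is odd. We obtain a different attainable law with the same first $K$ cumulants.

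(ii) Let $F=N_0/\rho+\sum_{j=1}^K(a_j+\rho b_jN_0)N_j^2$. Shifting $N_0$ by $t/\rho$ gives, as formal series,
\[
Ee^{tF}=e^{t^2/2\rho^2}\,E\exp\Big(t\sum_j(a_j+b_jt+\rho b_jN_0)N_j^2\Big).
\]
So for $r\geq3$ the cumulant $\kappa_r(F)$ is a polynomial in $(\rho,a,b)$. If $1-2a_jt-2b_jt^2=(1-z_jt)(1-\bar z_jt)$, its value at $\rho=0$ is $(r-1)!\sum_j\operatorname{Re}z_j^r$. Take for $z_j,\bar z_j$ the roots of $z^{2K}=-1$. At this point these values vanish for $3\leq r\leq K$, and their differentials are independent, again by Vandermonde. The implicit function theorem gives a small $\rho\neq0$ and parameters with $b_j\neq0$ and $\kappa_3=\dots=\kappa_K=0$. Having degree three, $F$ is not Gaussian. It remains to center and normalize it.\qed

The proof of Theorem \ref{main} uses three lemmas. Given a frame, call $G$ {\it harmonic} if $Z_i^*G=0$ for all $i$. Call the frame {\it reduced} if it is orthonormal and $Z_i^*Z_j=0$ whenever $w_i<w_j$. Write $\kappa_{ijk},\kappa_{ijkl}$ for the joint cumulants of the $Z_i$. In a reduced frame,
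\begin{equation}\label{range}
\kappa_{ijk}=\langle U_{ij},Z_k\rangle,\qquad J_mU_{ij}=0\ \mbox{ unless }\ |w_i-w_j|<m<w_i+w_j.
\end{equation}
Below, $\e=\e_n\to0$, and all variables are polynomials of bounded degree. Part (i) of the first lemma is a vector form of the cumulant estimates in \cite{BBNP}.

\begin{lemma}\label{diag}
Let $Z$ be reduced with all $U_{ij}=O(\e)$, and let $Q,Q'$ be centered, harmonic and of norm at most $1$. The joint cumulant
\begin{enumerate}
\item[(i)] of $m$ of the $Z_i$ is $O(\e)$ if $m=3$, $O(\e^2)$ if $m=4$, and $O(\e^{5/2})$ if $m\geq5$;
\item[(ii)] of $Q$ and $m$ of the $Z_i$ is $0$ if $m=1$, $\langle Q,U_{ij}\rangle$ if $m=2$, and $O(\e^{3/2})$ if $m\geq3$;
\item[(iii)] of $Q$, $Q'$ and at least one $Z_i$ is $O(\e^{1/2})$.
\end{enumerate}
Moreover $Z_k^*U_{ij}=\kappa_{ijk}+O(\e^{3/2})$.
\end{lemma}
{\it Proof}. Consider a connected diagram with at least three vertices. If a $Z$-vertex has only one neighbour, the diagram vanishes, by harmonicity or because the frame is reduced. So we assume that each $Z$-vertex has at least two neighbours. By (\ref{contr}) and (\ref{k4}), a block of two adjacent $Z$-vertices has norm $O(\e)$. Adding to a block a $Z$-vertex with neighbours both inside and outside it gains a factor $O(\e^{1/2})$. Hence a path $v_1v_2v_3v_4$ whose first three vertices are $Z$-vertices gives a block $\{v_1,v_2,v_3\}$ of norm $O(\e^{3/2})$.

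(i) A connected graph of minimal degree at least $2$ contains a path on $\min(m,5)$ vertices. Use the blocks $\{v_1,v_2\}$ if $m=3$, $\{v_1,v_2\},\{v_3,v_4\}$ if $m=4$, and $\{v_1,v_2,v_3\},\{v_4,v_5\}$ if $m\geq5$.

(ii) The cases $m\leq2$ follow from harmonicity. Let $m\geq3$. The graph induced on the $Z$-vertices has no isolated vertex. If it has two disjoint edges we get $O(\e^2)$. Otherwise it is a star or a triangle, and there is a path $v_1v_2v_3Q$.

(iii) Take as a block one $Z$-vertex and one of its neighbours.

For the last claim, test $U_{ij}$ against $Z_k\diamond G$, where $G$ is a unit element of a chaos of positive order. In each non-zero diagram $i$ is joined to $j$, $k$ is joined to both, and $G$ is joined to at least one of them, say $i$. Use the path $k,j,i,G$.\qed

The second lemma adapts Fischer's classical decomposition of polynomials.

\begin{lemma}\label{fischer}
(i) Let $Z$ be reduced with all $U_{ij}=O(\e)$. Every $G\in\Hc_k$ can be written as $\sum_\alpha H_\alpha(Z)G_\alpha$, where $G_\alpha\in\Hc_{\leq k-w\cdot\alpha}$ is harmonic, $G_\alpha=O(\|G\|)$ and $G_\alpha-J_{k-w\cdot\alpha}G_\alpha=o(\|G\|)$. The distance from $G$ to the harmonic elements of $\Hc_k$ is $O(\max_i\|Z_i^*G\|)$.

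(ii) Every frame with all $U_{ij}=O(\e)$ is within $O(\e)$ of a reduced frame.
\end{lemma}
{\it Proof}. (i) We work with the finitely many Gaussian variables that occur. The orthogonal complement of the harmonic elements in $\Hc_k$ is $\sum_iZ_i\diamond\Hc_{k-w_i}$, and Wick products equal ordinary products modulo lower chaoses. The expansion follows by induction on $k$. For harmonic $G',G''$, Lemma \ref{diag} gives
\[
\langle H_\alpha(Z)G',H_\beta(Z)G''\rangle=\alpha!\,\delta_{\alpha\beta}\langle G',G''\rangle+o(\|G'\|\|G''\|).
\]
This yields the bound on $G_\alpha$. It also yields the bound on $J_lG_\alpha$ for $l<k-w\cdot\alpha$, because $G$ is orthogonal to $H_\alpha(Z)J_lG_\alpha$.

Let $D$ be the component of $G$ orthogonal to the harmonic elements. Expanding $D$ and applying $J_k$, we get $D=\sum_iZ_i\diamond D_i$ with $D_i=O(\|D\|)$. The last claim follows from $\|D\|^2=\langle G,D\rangle=\sum_i\langle Z_i^*G,D_i\rangle$.

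(ii) Suppose that the variables of weight less than $w$ already form a reduced family. If $w_i<w_j=w$, then $Z_i^*Z_j$ is a chaos component of $U_{ij}$, so it is $O(\e)$. By (i), applied to that family, a change of size $O(\e)$ makes the variables of weight $w$ harmonic with respect to it. Orthonormalize them and go to the next weight.\qed

The third lemma is the source of positivity in case (b). Its starting point is the expansion of the covariance of two squares used in \cite{NR}.

\begin{lemma}\label{cross}
If $Z$ is reduced and $A^2=I$, then, with all indices at least $1$,
\[
\sum_{i,j}\kappa_{iijj}+\sum_{i,j,k,l}A_{ij}A_{kl}\kappa_{ijkl}\geq\sum_{i,j}\|U_{ij}\|^2+\Big\|\sum_{i,j}A_{ij}U_{ij}\Big\|^2.
\]
\end{lemma}
{\it Proof}. Let $\mathfrak H$ be the underlying Hilbert space. In $\bigoplus_{a,b}\mathfrak H^{\otimes a}\otimes\mathfrak H^{\otimes b}$, put
\[
\gamma_{ik}=\bigoplus_{0<r<\min(w_i,w_k)}\frac{g_i\otimes_rg_k}{r!\sqrt{(w_i-r)!(w_k-r)!}}.
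\]
The non-zero connected diagrams in $\langle Z_i\diamond Z_j,Z_k\diamond Z_l\rangle$ are the cycles $i,k,j,l$, and they add up to $\langle\gamma_{ik},\gamma_{lj}\rangle$. Hence, whenever $w_i+w_j=w_k+w_l$,
\[
\kappa_{ijkl}=\langle U_{ij},U_{kl}\rangle+\langle\gamma_{ik},\gamma_{lj}\rangle.
\]
Apply this to $\kappa_{ijji}$ and to the terms with $A_{ij}A_{kl}\neq0$. The difference between the two sides of the lemma is $\sum\|\gamma_{ik}\|^2+\sum A_{ij}A_{kl}\langle\gamma_{ik},\gamma_{lj}\rangle$. It is non-negative by Cauchy-Schwarz, since $A$ is orthogonal.\qed

\noindent{\it Proof of Theorem \ref{main}}. We argue by contradiction, in seven steps.

\step{Step 1: a nearly optimal frame} If the theorem fails, there are $F=F_n\in\Hc_q$ with $d_W(F,F_\infty)>n\sqrt{\Delta_n(F)}$. By density we take them to be polynomials in finitely many variables. As $d_W(F,F_\infty)\leq C+\sqrt{\Delta_n(F)}$, we have $\Delta_n(F)\to0$, so $F$ converges in law to $F_\infty$. Fix the model given by Lemma \ref{frame}, and let
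\[
\e=\inf_Ze(F,Z).
\]
By that lemma, $0<\e\to0$ and $\kappa_r(F)-\kappa_r(F_\infty)=o(\e^2)$ for every $r$. We shall construct frames with $e(F,Z')=o(\e)$, which is absurd.

By Lemma \ref{fischer}(ii) there is a reduced frame with $e(F,Z)=O(\e)$. We have $F-P_0(Z)=G-\frac12\sum A_{ij}U_{ij}$, with $G\in\Hc_q$ and $G=O(\e)$. By Lemmas \ref{diag} and \ref{fischer}, $U_{ij}-\sum_k\kappa_{ijk}Z_k$ is harmonic up to $o(\e)$. Expanding $G$ and these remainders, we obtain
\[
F=P_0(Z)+P(Z)+Q(Z),\qquad P=\sum_{w\cdot\alpha\leq q}c_\alpha H_\alpha,\qquad Q=\sum_{w\cdot\alpha<q}Q_\alpha H_\alpha.
\]
The $c_\alpha$ are real numbers, the $Q_\alpha$ are centered harmonic variables, and all are $O(\e)$. Moreover
\begin{equation}\label{pure}
c_\alpha+Q_\alpha\in\Hc_{q-w\cdot\alpha}+o(\e)\qquad\mbox{for }|\alpha|\geq2.
\end{equation}
If all $U_{ij}=o(\e)$, then (\ref{pure}) holds for every $\alpha$.

\step{Step 2: expansion of the cumulants} Write $H_{ij},H_{ijk},\dots$ for the Hermite monomials with leading terms $z_iz_j$, $z_iz_jz_k,\dots$. Set
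\[
T=\tfrac16\sum\kappa_{ijk}H_{ijk},\qquad T^{\diamond2}=\tfrac1{36}\sum\kappa_{ijk}\kappa_{i'j'k'}H_{ijki'j'k'},\qquad T'=\tfrac1{24}\sum\kappa_{ijkl}H_{ijkl}.
\]
For a polynomial $\phi$, the moment-cumulant formula and Lemma \ref{diag} give
\begin{align*}
E[\phi(Z)]&=E[\phi(N)(1+T+\tfrac12T^{\diamond2}+T')(N)]+o(\e^2),\\
E[\phi(Z)Q_\alpha]&=\tfrac12\sum\langle U_{ij},Q_\alpha\rangle E[\phi(N)H_{ij}(N)]+o(\e^2),\\
E[\phi(Z)Q_\alpha Q_\beta]&=\langle Q_\alpha,Q_\beta\rangle E[\phi(N)]+o(\e^2).
\end{align*}
Let $E_t\phi=E[\phi(N)e^{tP_0(N)}]/Ee^{tP_0(N)}$. Under $E_t$, $z_0$ is $\mathcal N(\mu t,1)$, and $(z_i)_{i\geq1}$ is an independent centered Gaussian vector with covariance $(I-tA)^{-1}$. Thus $E_t\phi$ is a rational function of $t$, given by Wick's rule even where this matrix is not positive. Expanding $e^{t(P+Q)}$ to second order, we get the following identity of formal series, coefficient by coefficient:
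\[
\log Ee^{tF}-\log Ee^{tF_\infty}=\Psi_1(t)+\Psi_2(t)+o(\e^2),
\]
where $\Psi_1=E_t[T+tP]$ and
\begin{equation}\label{psi}
\Psi_2=E_t\Big[T'+\frac{T^{\diamond2}-T^2}2+\frac t2\sum H_{ij}\langle U_{ij},Q\rangle+\frac{t^2}2\|Q\|^2\Big]+\frac12\Var_t(T+tP).
\end{equation}
In (\ref{psi}), $\langle U_{ij},Q(z)\rangle$ and $\|Q(z)\|^2$ are real polynomials in $z$. The functions $\Psi_1,\Psi_2$ lie in a fixed finite-dimensional space of rational functions, on which finitely many Taylor coefficients define a norm. Therefore $\Psi_1+\Psi_2=o(\e^2)$ in that space.

We claim that the even part of $\Psi_1$ lies in
\[
\mathcal E=\operatorname{span}\Big\{\mu t^2,\ \frac{t^2}{1-4\lambda_j^2t^2}\ (1\leq j\leq d)\Big\}.
\]
Indeed, $E_t$ is invariant under a change of sign of any block. So a monomial $H_\alpha$ of weight at most $q$ has mean zero, unless it is $z_0$, or $H_{ij}$ with $A_{ij}\neq0$, or involves only light coordinates. In the first two cases the even part of $tE_tH_\alpha$ is in $\mathcal E$. In the third it is zero, since the light coordinates are independent with variances $1/(1-\sigma^2t^2)$. Next,
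\[
E_tT=\tfrac16\kappa_{000}\mu^3t^3+\tfrac12\mu t\sum_{i,j\geq1}\kappa_{0ij}E_tH_{ij}.
\]
By (\ref{range}), only the terms with $i=j$ heavy remain in the sum. So $E_tT$ is odd, and the claim follows.

\step{Step 3: the polar coefficients} Divide $P,Q,U_{ij},\kappa_{ijk},\Psi_1$ by $\e$, divide $\kappa_{ijkl},\Psi_2$ by $\e^2$, and pass to the limit. {\it Until the end of Step 6, the same letters denote these limits}, and $Z_i,U_{ij},Q_\alpha$ are vectors in $\bigoplus_k\Hc_k^\omega$. Then (\ref{pure}) is exact, (\ref{psi}) still holds, and
\begin{equation}\label{even}
\Psi_1=0,\qquad\Psi_2(t)+\Psi_2(-t)\in\mathcal E.
\end{equation}
By (\ref{contr}), (\ref{k4}) and the proof of Lemma \ref{diag}(i),
\begin{equation}\label{spread}
\kappa_{iiii}=0\iff U_{ii}=0\ \Longrightarrow\ U_{ij}=0\mbox{ and }\kappa_{ijk}=\kappa_{ijkl}=0\mbox{ for all }j,k,l.
\end{equation}

Fix the modulus of an eigenvalue of $A$. Dividing $F$ by it, we may assume that it is $1$. For $\eta=\pm1$, let $S_\eta=\ker(A-\eta I)$ and $t=\eta(1-1/v)$. Under $E_t$, the component of $z$ in $S_\eta$ is $\sqrt v\,s$, with $s$ standard Gaussian on $S_\eta$. The moments of the other components stay bounded as $v\to\infty$. By (\ref{even}), for each $k\geq2$, the coefficients of $v^k$ in $\Psi_2$ for $\eta=1$ and $\eta=-1$ add up to zero.

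Denote homogeneous parts by $P^{(k)},Q^{(k)}$. In case (a) there are no light coordinates, so $\deg P\leq2$ and $\deg Q\leq1$. In case (b) we use the following fact:
\begin{equation}\label{inj}
\mbox{if $P^{(k)}$ ($k\geq3$) or $Q^{(k)}$ ($k\geq2$) vanishes on $S_1\cup S_{-1}$, then it is zero.}
\end{equation}
To see this, note that each monomial concerned has at most one factor that is middle or heavy. If it has a heavy factor $y$, its other factors have smaller weight than the partner $x$ of $y$. On $S_\eta$ we have $y=\eta x$, and each middle coordinate is free on one of the two spaces. So the restrictions of distinct monomials to $S_1\cup S_{-1}$ are linearly independent.

Let $k=\max(\deg P,\deg Q)$. If $k\geq4$, the coefficient of $v^k$ in (\ref{psi}) is $\frac12E\|Q^{(k)}(s)\|^2+\frac12\Var P^{(k)}(s)$. It must vanish for both signs, which contradicts (\ref{inj}). So $k\leq3$. The coefficient of $v^3$ is then
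\[
\tfrac12E\|Q^{(3)}(s)\|^2+\tfrac12E[\chi_\eta(s)^2],\qquad\mbox{where }\chi_\eta(z)=\tfrac16\sum\kappa_{ijk}z_iz_jz_k+\eta P^{(3)}(z).
\]
Hence $\deg Q\leq2$, and $\chi_\eta=0$ on $S_\eta$.

To compute the coefficient of $v^2$, put $U(z)=\sum U_{ij}z_iz_j$, $\kappa(z)=\sum\kappa_{ijkl}z_iz_jz_kz_l$ and
\[
R(z)=\sum R_{ij}z_iz_j=2Q^{(2)}(z)+2\sum_k\partial_kP^{(3)}(z)Z_k,\qquad R_{ij}=R_{ji}.
\]
By (\ref{pure}), $R_{ij}\in\Hc^\omega_{q-w_i-w_j}$, and $R_{ij}=0$ if $w_i+w_j\geq q$. Also $2\partial_k\chi_\eta=\langle U+\eta R,Z_k\rangle$. Let $\Pi_a$ be the projection on $\{\sum z_iZ_i:Az=az\}$. Differentiating $\chi_\eta$ along $S_\eta$ gives
\begin{equation}\label{constraint}
\Pi_\eta(U+\eta R)(s)=0\qquad(s\in S_\eta).
\end{equation}
Writing $z=\sqrt v\,s+h$, we have $T+tP=v\big(\nabla\chi_\eta(s)\cdot h+\eta P^{(2)}(s)\big)+O(\sqrt v)$. In the limit, $h$ has variance $1/(1-\eta a)$ on the eigenspace of $a\neq\eta$, while $h_0$ has mean $\eta\mu$ and variance $1$. The polynomial $T^{\diamond2}-T^2$ has degree at most four, with quartic part $-\frac14\sum_k\langle U(z),Z_k\rangle^2$. Inserting this in (\ref{psi}), multiplying by $8$ and summing over $\eta$, we find
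\begin{align}
0={}&\sum_\eta E\Big[\frac{\kappa(s)}3+2\eta\langle U(s),R(s)\rangle+\|R(s)\|^2+\sum_{a\neq\eta}\frac{\eta a}{1-\eta a}\|\Pi_a(U+\eta R)(s)\|^2\Big]\notag\\
&+4\sum_\eta\Var\Big(P^{(2)}(s)+\frac\mu2\langle U(s),Z_0\rangle\Big).\label{double}
\end{align}
In the next two steps we deduce that
\begin{equation}\label{goal}
\begin{gathered}
U_{ii}=0\ \ (i\geq1),\qquad\deg Q\leq1,\qquad\deg P\leq2,\\
P^{(2)}=0\mbox{ on every eigenspace of }A.
\end{gathered}
\end{equation}

\step{Step 4: case (a)} Here $R=0$, and only one of the spaces $S_\eta$ is non-zero. We treat the moduli in decreasing order. By induction and (\ref{spread}), the terms with $|a|>1$ vanish in (\ref{double}). For the other terms, $\eta a/(1-\eta a)\geq-\theta$ for some $0\leq\theta<1/2$. Since $\sum s_iZ_i$ has order $q/2$, (\ref{k4}) gives
\[
\tfrac13\kappa(s)\geq\tfrac12\|J_{q/2}U(s)\|^2\geq\tfrac12\sum_a\|\Pi_aU(s)\|^2.
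\]
So the bracket in (\ref{double}) is at least $(1-2\theta)\kappa(s)/3\geq0$. Therefore $\kappa$, then $U$, and then $P^{(2)}$ vanish on $S_\eta$. This proves (\ref{goal}).

\step{Step 5: case (b)} Now the only possible eigenvalue $a\neq\eta$ is $-\eta$, and its coefficient in (\ref{double}) is $-1/2$. View $U,R$ as $d\times d$ matrices with vector entries, equipped with the Hilbert-Schmidt norm. Let $U_\eta,R_\eta$ be their compressions to $S_\eta$, whose projector is $(I+\eta A)/2$. The projections $\Pi_{\pm1}$ and $\Pi=\Pi_1+\Pi_{-1}$ act on the entries. For symmetric matrices $M,M'$,
\[
E\langle M(s),M'(s)\rangle=\langle\tr M_\eta,\tr M'_\eta\rangle+2\langle M_\eta,M'_\eta\rangle.
\]
So the first line of (\ref{double}) is $I_1+I_2+I_3$, where $I_1$ comes from $\kappa$, $I_2$ from the traces, and $I_3$ from the remaining terms. Put $u=\tr U$, $u'=\tr(AU)$ and $r=\tr R$, and note that $\tr(AR)=0$.

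First, $I_1$ is half the left-hand side of Lemma \ref{cross}, so
\[
I_1\geq\tfrac12\|U\|^2+\tfrac12\|u'\|^2.
\]

Next, $\tr U_\eta=(u+\eta u')/2$ and $\tr R_\eta=r/2$. Taking the trace in (\ref{constraint}) for the sign $-\eta$ gives $\Pi_{-\eta}u=\eta\Pi_{-\eta}(u'+r)$. Hence $\Pi_{-\eta}\tr(U_\eta+\eta R_\eta)=\eta\Pi_{-\eta}(u'+r)$, and
\[
I_2=\langle u',r\rangle+\tfrac12\|r\|^2-\tfrac12\|\Pi(u'+r)\|^2\geq-\tfrac12\|u'\|^2.
\]

Finally, $\sum_\eta\eta\langle U_\eta,R_\eta\rangle=\sum A_{ik}\langle U_{kj},R_{ij}\rangle=0$. Indeed, if $A_{ik}\neq0$ then $R_{ij}$ has order $w_k-w_j$, and $U_{kj}$ has no such component by (\ref{range}). The same holds with $\Pi R$ in place of $R$, because $\Pi$ preserves orders. By (\ref{constraint}) we may replace $\Pi_{-\eta}$ by $\Pi$ in (\ref{double}), and $\|\Pi_\eta U_\eta\|=\|\Pi_\eta R_\eta\|$. Thus
\[
I_3=\sum_\eta\big(2\|R_\eta\|^2-\|\Pi R_\eta\|^2-\|\Pi U_\eta\|^2\big)\geq-\sum_\eta\|\Pi_{-\eta}U_\eta\|^2.
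\]
In a basis adapted to $S_1\oplus S_{-1}$, the last sum is that of $\kappa_{ijk}^2$ over the triples with $i,j$ on one side and $k$ on the other. By symmetry of $\kappa_{ijk}$, it is at most $\frac13\sum\kappa_{ijk}^2\leq\frac13\|U\|^2$.

Altogether $0\geq I_1+I_2+I_3\geq\frac16\|U\|^2$, so $U=0$. Now $I_1,I_2\geq0$ and $I_3\geq\sum\|R_\eta\|^2$. By (\ref{double}), $R$ and $P^{(2)}$ vanish on $S_{\pm1}$. The two summands defining $R$ are orthogonal, so $Q^{(2)}$ and $P^{(3)}$ vanish there too. With (\ref{inj}) this proves (\ref{goal}).

\step{Step 6: the pole at infinity} As $t\to\infty$, $(I-tA)^{-1}=O(1/t)$. If $\mu=0$, then (\ref{psi}), (\ref{spread}) and (\ref{goal}) give $\Psi_2=\frac12\|Q_0\|^2t^2+O(t)$. The elements of $\mathcal E$ are then bounded at infinity, so $Q_0=0$.

If $\mu>0$, then $T=\frac16\kappa_{000}H_3(z_0)$, so $E_tT^{\diamond2}=(E_tT)^2$ and $\Psi_2=\frac1{24}\kappa_{0000}\mu^4t^4+O(t^3)$. By (\ref{even}), $\kappa_{0000}=0$, so $U_{00}=0$. If $c$ is the coefficient of $z_0$ in $P$, the even part of $\Psi_1$ is $c\mu t^2+O(1)$, so $c=0$.

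\step{Step 7: a better frame} Write the limit $P^{(2)}$ as $\frac12\langle z,Bz\rangle$. By (\ref{goal}), $B=A\Omega-\Omega A$ for some antisymmetric matrix $\Omega$. Both $A$ and $B$ pair weight $w$ only with weight $q-w$, so we may discard the entries $\Omega_{ij}$ with $w_i\neq w_j$.

We return to the sequence. We have shown that all $U_{ij}=o(\e)$. By (\ref{pure}) and $\tr B=0$,
\[
F=P_0(Z)+\frac\e2\sum B_{ij}Z_iZ_j+\sum_{i\geq1}Z_iG_i+G_0+o(\e),
\]
where $G_i\in\Hc_{q-w_i}$ and $G_0\in\Hc_q$ are harmonic and $O(\e)$, and $G_0=0$ if $\mu=0$. Define
\[
Z'_i=Z_i+\sum_{j\geq1}\big(\e\Omega_{ij}Z_j+(A^{-1})_{ij}G_j\big)\quad(i\geq1),\qquad Z'_0=Z_0+G_0/\mu\quad(\mbox{if }\mu>0).
\]
This is a frame, and $F=P_0(Z')+o(\e)$. By (\ref{contr}) and harmonicity, $Z_iG_j-Z_i\diamond G_j=O(\e^{3/2})$. As $\Omega$ is antisymmetric, the variables $U'_{ij}$ of the new frame equal $U_{ij}+O(\e^{3/2})=o(\e)$. Hence $e(F,Z')=o(\e)$, the desired contradiction.\qed

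\section{Our results in the third chaos}

For $q=3$, assumptions (a) and (b) can be dropped.

\begin{theorem}\label{third}
Let $F_\infty$ be given by (\ref{target}) with $d<\infty$. There are $K,C<\infty$ such that $d_W(F,F_\infty)\leq C\Delta_K(F)^{1/K}$ for all $F\in\Hc_3$ with $\Delta_K(F)\leq1$. Consequently, a law (\ref{target}) which is a limit from $\Hc_3$ is finitely determined in $\Hc_3$ if and only if its rank is finite.
\end{theorem}

The proof uses an expansion to all orders, together with the following lemma. We write $\|\cdot\|_p$ for the Schatten norms.

\begin{lemma}\label{sphere}
Let $T_s$ be a self-adjoint operator depending linearly on $s\in\R^m$, with $\|T_s\|_4<\infty$. Let $\beta(s)$ be a vector-valued quadratic form, let $p$ be a real polynomial, and set
\begin{equation}\label{phi}
\phi(s)=p(s)+\sum_{k\geq5}\frac{\tr T_s^k}{2k}+\frac12\langle\beta(s),(I-T_s)^{-1}\beta(s)\rangle.
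\end{equation}
If $e^\phi$ has mean $1$ on all small spheres centered at $0$, then $T\equiv0$.
\end{lemma}
{\it Proof}. Suppose not, and rescale so that $\max_{|\theta|=1}\|T_\theta\|_{\rm op}=1$. Let $\lambda(\theta)$ be the largest non-negative eigenvalue of $T_\theta$, or $0$ if there is none. Since $T_{-\theta}=-T_\theta$, its maximum is $1$. The mean over $\theta$ of $e^{\phi(r\theta)}$ is analytic for $|r|<1$, so it equals $1$ there.

Separating the positive spectrum, write $\phi(r\theta)$ as the sum of $-\frac12\log(1-\lambda r)$, a power series with non-negative coefficients converging for $|r|<1/\lambda$, and a function that is analytic and uniformly bounded on $|r-1|<1$. Expand at $r_0=1-\gamma$, with $\gamma>0$ small. If $1/\lambda\leq1+\gamma$, the $k$th Taylor coefficient of $\phi(r\theta)$ is at least
\[
\frac1{2k}(1/\lambda-r_0)^{-k}-C2^k\geq\frac1{4k}(1/\lambda-r_0)^{-k}\qquad\mbox{for all }k\geq1.
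\]
The same lower bound then holds for $e^\phi$, up to a positive constant. For the other $\theta$, $e^\phi$ is analytic and uniformly bounded on $|r-r_0|\leq3\gamma/2$. The set where $1/\lambda<1+\gamma/4$ has positive measure. So the $k$th coefficient of the mean is at least $ck^{-1}(5\gamma/4)^{-k}-C'(3\gamma/2)^{-k}$. This is positive for large $k$, a contradiction.\qed

\noindent{\it Proof of Theorem \ref{third}}. By Proposition \ref{sharp}(i), only the inequality needs a proof. If it fails, there are polynomials $F=F_n\in\Hc_3$, bounded in $L^2$, with $\Delta_n(F)<(d_W(F,F_\infty)/n)^n$. In particular $F$ converges in law to $F_\infty$.

\step{Step 1: the light variables} By Lemma \ref{frame}, $F=\sum_a\sigma_aX_a\diamond Y'_a+\mu Z_0+o(1)$, with $X_a=I_1(h_a)$ and with $Y'_a\in\Hc_2$ and $Z_0$ asymptotically Gaussian. Let $\partial_h$ be the derivative in the direction $h$. By (\ref{contr}), the quadratic form $h\mapsto\|\partial_hF\|^2$ equals $\sum\sigma_a^2\langle h_a,h\rangle^2+o(\|h\|^2)$. After a change of size $o(1)$ and a rotation among indices with equal $\sigma_a$, we may take the $h_a$ to be orthonormal eigenvectors of this form. Write
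\[
F=\sum_{|\alpha|=3}c_\alpha H_\alpha(X)+\sum_{|\alpha|=2}L_\alpha H_\alpha(X)+\sum_aY_aX_a+G,
\]
where $L_\alpha\in\Hc_1$, $Y_a\in\Hc_2$ and $G\in\Hc_3$ are independent of $X$. Let $\e$ be the sum of all the quantities
\[
|c_\alpha|,\quad\|L_\alpha\|,\quad|\langle Y_a,Y_b\rangle-\sigma_a^2\delta_{ab}|,\quad\kappa_4(Y_a)^{1/4},\quad\big|\|G\|-\mu\big|,\quad\kappa_4(G)^{1/4}.
\]
Then $\e\to0$, and $0<d_W(F,F_\infty)\leq C\e$ by Lemma \ref{frame}(ii) and (\ref{contr}). Call a quantity {\it negligible} if it is $O(\e^M)$ for every $M$. Each difference $\kappa_r(F)-\kappa_r(F_\infty)$ is negligible. We shall show that $\e$ itself is negligible, which is absurd.

\step{Step 2: expansion to all orders} Put
\[
\Lambda(t,x)=\sum_{k\geq1}\frac{t^k}{k!}\kappa_k(F\mid X=x)-\frac{t^2}2\Big(\mu^2+\sum_a\sigma_a^2x_a^2\Big).
\]
As formal series, $Ee^{tF}/Ee^{tF_\infty}=E_te^\Lambda$, where under $E_t$ the $x_a$ are now independent centered Gaussians with variances $1/(1-\sigma_a^2t^2)$. All coefficients of $\Lambda$ are $O(\e)$. A connected diagram with $k\geq3$ vertices of degree at most $3$ contains at least $(k-1)/5$ disjoint adjacent pairs, and each pair contributes $O(\e)$ by (\ref{contr}). Given $M$, truncate $\Lambda$ at $k=5M$ and the exponential series at order $M$. This turns $e^\Lambda$ into a polynomial $\Theta$, with an error $O(\e^M)$. As in Section 3, we obtain, in a fixed finite-dimensional space of rational functions,
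\begin{equation}\label{theta}
E_t\Theta=1+O(\e^M).
\end{equation}

\step{Step 3: rescaling at the first pole} Normalize so that $\max\sigma_a=1$, and call $a$ a {\it top} index if $\sigma_a=1$. Write $x=(s,x')$, where $s$ collects the top coordinates, and let $j(\alpha)$ be the degree of $x^\alpha$ in $s$. Let $y_a$ be the kernel of $Y_a$, viewed as an operator, and put $y_s=\sum_{a\ {\rm top}}s_ay_a$. Fix $M_0$, and let $\rho$ be the largest of $\e^{M_0}$ and the following quantities:
\begin{enumerate}
\item[-] $\|y_a\|_4$ and $|\langle Y_a,Y_b\rangle-\delta_{ab}|^{1/2}$, for top $a,b$;
\item[-] $\|L_\alpha\|^{1/j(\alpha)}$ and $|c_\alpha|^{1/j(\alpha)}$, for $j(\alpha)\in\{1,2\}$;
\item[-] the cube roots of the moduli of the coefficients of $\sum_{j(\alpha)=3}c_\alpha s^\alpha+\frac16\tr y_s^3$.
\end{enumerate}
Then $\rho\to0$. Since $\tr y_s^3=O(\rho^2)$, we have $c_\alpha=O(\rho^2)$ when $j(\alpha)=3$.

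For top $a$, $\partial_{h_a}F$ is $Y_a$ plus a term of size $O(\rho)$ with zero mean in $X$. It is orthogonal to $\partial_hF$ for every unit $h\perp h_a$, and $\partial_hF$ differs from its mean in $X$ by $O(\e)$. Taking $h=h_b$, or $h$ orthogonal to all the $h_b$, we get
\begin{equation}\label{eigen}
\langle Y_a,Y_b\rangle=O(\rho\e)\quad(b\mbox{ not top}),\qquad Y_a^*G=O(\rho\e).
\end{equation}

Replace $s$ by $s/\rho$ and $t$ by $\sqrt{1-\rho^2u}$ in $\Lambda$. We compute the limit, coefficient by coefficient in $(s,x',u)$. The vertices of the diagrams are $y_s/\rho$, the kernel $\ell$ of $\sum L_\alpha H_\alpha(s/\rho,x')$, which is bounded, and the {\it background} vertices $G$ and $Y_b$, $b$ not top.

The diagrams made only of background vertices tend to $0$, once the Gaussian term of $\Lambda$ is subtracted. In the other diagrams containing a background vertex, replace each chain of $i$ vertices $y_s/\rho$ by an edge carrying the operator $(y_s/\rho)^i$. Recall that $\|y_s/\rho\|_4=O(1)$. There are four cases.
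\begin{enumerate}
\item[-] There is a loop at some $Y_b$. The diagram is then $\tr((y_s/\rho)^iy_b)$. It is $O(\e)$ for $i=1$ by (\ref{eigen}), bounded for $i=2$, and $O(\|y_b\|_4)=O(\e)$ for $i\geq3$.
\item[-] There are loops at copies of $G$. Each gives a vector of norm $O(\e)$, by (\ref{eigen}) if $i=1$ and by (\ref{contr}) if $i\geq2$. So the diagram is $O(\e)$.
\item[-] There is no loop, and some background vertex has two neighbours. The diagram is $O(\e)$ by (\ref{contr}).
\item[-] Only two background vertices remain, of the same degree, and some edge between them carries an operator. H\"older's inequality with Schatten exponents $4,4,2$ gives $O(\e)$.
\end{enumerate}

The diagrams without background vertices are the paths $\frac12\langle\ell,(y_s/\rho)^k\ell\rangle$ and the cycles $\tr(y_s/\rho)^k/2k$. Combine the $2$-cycle with the Gaussian term, and the $3$-cycle with the terms $c_\alpha s^\alpha$, $j(\alpha)=3$. Both combinations converge by the definition of $\rho$; the difference between the factors $t$ and $t^3$ costs only $O(\rho)$.

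Let $\bar y_s$ be the limit of $y_s/\rho$, acting on the ultrapower of the underlying Hilbert space. The bound on $\|y_s/\rho\|_4$ ensures that the traces of the powers $k\geq5$ converge. The limit of $\Lambda$ is therefore independent of $u$, and equals
\begin{align*}
\bar\Lambda={}&p_2(s)+p_3(s)+p_4(s)+\sum_{k\geq5}\frac{\tr\bar y_s^k}{2k}+\frac12\langle\bar\ell,(I-\bar y_s)^{-1}\bar\ell\rangle\\
&+\frac12\big(\langle x',B_sx'\rangle-\tr B_s\big)+\langle b(s),x'\rangle.
\end{align*}
Here $p_2,p_3$ are the limits of the two combinations, and $p_4=\lim\tr(y_s/\rho)^4/8\geq0$. We have $\bar\ell=\ell_2(s)+\ell_1(s)x'$, with $\ell_j$ homogeneous of degree $j$. The matrix $B_s$ is linear in $s$ and comes from the $c_\alpha$ with $j(\alpha)=1$. The vector $b(s)$ is quadratic in $s$, and comes from the $c_\alpha$ with $j(\alpha)=2$ and from the traces $\tr(y_s^2y_b)$.

\step{Step 4: the rescaled limit is zero} At $t=1$, $x'$ has a positive definite covariance $\Sigma^2$. Integrating $e^{\bar\Lambda}$ in $x'$ and using the Schur complement formula, we obtain $e^{\phi(s)}$, with $\phi$ as in (\ref{phi}) and
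\[
T_s=\begin{pmatrix}\bar y_s&\ell_1(s)\Sigma\\ \Sigma\ell_1(s)^*&\Sigma B_s\Sigma\end{pmatrix},\qquad\beta(s)=\begin{pmatrix}\ell_2(s)\\ \Sigma b(s)\end{pmatrix}.
\]
Expand (\ref{theta}) at $t=1$ in powers of $v=1/(1-t^2)$, which is the variance of the top coordinates. Fix $k\geq1$ and take $M>2kM_0$. The coefficient of $v^k$ is $O(\e^M)=o(\rho^{2k})$. By Step 3, after division by $\rho^{2k}$ it tends to the standard Gaussian mean of the part of degree $2k$ of $e^{\phi(s)}$. So all these means vanish, and $e^\phi$ has mean $1$ on small spheres. Lemma \ref{sphere} gives $T\equiv0$.

Thus $\bar y,\ell_1,B$ vanish, and $\phi=p_2+p_3+p_4+\frac12\|\beta\|^2$. The part of degree four of $e^\phi$ is $\frac12p_2^2+p_4+\frac12\|\beta\|^2$, so $p_2,p_4,\beta$ vanish. The part of degree six is then $\frac12p_3^2$, so $p_3=0$. From $p_4=0$ we get $\tr(y_s^2y_b)=o(\rho^2)$. Hence $b=0$ means that $c_\alpha=o(\rho^2)$ for $j(\alpha)=2$. All the quantities listed in Step 3 are therefore $o(\rho)$, which forces $\rho=\e^{M_0}$.

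\step{Step 5: iteration} Since $M_0$ is arbitrary, the listed quantities are negligible. By Step 3, so are all coefficients of $\Lambda$ that involve $s$, and all terms of $\e$ that involve a top index. Delete from $F$ the terms containing a top $X_a$, and from $F_\infty$ the corresponding products. The cumulants of what remains still agree up to negligible errors. The eigenvector relations behind (\ref{eigen}) also persist up to negligible errors, which is all that Steps 2--4 require. We repeat these steps, with the same $\e$, for each value of $\sigma_a$ in decreasing order. In the end only $G$ is left, and its cumulants are those of $\mu N_0$ up to negligible errors. So every term of $\e$ is negligible, and the proof is complete.\qed

\end{document}
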